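# A one-page proof of the Kantorovich contraction theorem of Del Moral and Gerber

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Moral and Gerber proved that a drift condition and a local contraction condition make a Markov kernel a strict contraction for certain weighted transport costs. We prove their theorem in full, with constants at least as good as theirs. One linear inequality treats all the costs on Dirac masses, and the law of large numbers extends the estimates to arbitrary measures. No theorem of optimal transport is used: we need neither measurable selection, nor duality, nor the existence of optimal couplings.

## 1. The theorem

Let $S$ be a Polish space and $P$ a Markov kernel on $S$, and write $P_x=P(x,\cdot)$. Let $V:S\to(0,\infty)$ be lower semicontinuous (l.s.c.) with $\inf V>0$. A *$V$-semi-distance* is an l.s.c. function $d:S^2\to[0,\infty)$ that vanishes exactly on the diagonal and is bounded by a multiple of $V(x)+V(y)$. Neither symmetry nor the triangle inequality is assumed.

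Write $\Pi(\mu,\nu)$ for the set of couplings of probability measures $\mu$ and $\nu$, and put
$$
D_d(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\pi(d),\qquad
\beta_d(P)=\sup\frac{D_d(\mu P,\nu P)}{D_d(\mu,\nu)}.
$$
The supremum is over $\mu,\nu$ with $\mu(V)+\nu(V)<\infty$ and $D_d(\mu,\nu)>0$.

The hypotheses are as follows.

**(H1)** $PV\le\epsilon V+c$ for some $\epsilon\in(0,1)$ and $c\ge0$.

**(H2)** There are a $V$-semi-distance $\kappa$, a number $r_0>0$ and a map $\alpha:[r_0,\infty)\to(0,1)$ such that, for all $r\ge r_0$,
$$
V(x)+V(y)\le r\quad\Longrightarrow\quad D_\kappa(P_x,P_y)\le(1-\alpha(r))\,\kappa(x,y).
$$

With $\varpi(x,y)=V(x)+V(y)$, the costs of interest are
$$
\varphi_0=1_{x\ne y},\qquad \varphi_V=\varphi_0\,\varpi,\qquad
\varphi_\rho=\varphi_0\,(1+\rho\varpi),\qquad
\kappa_{\iota,\rho}=\kappa^\iota(1+\rho\varpi)^{1-\iota},
$$
where $\rho>0$ and $0<\iota<1$. They are l.s.c., being products of powers of nonnegative l.s.c. functions.

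**Theorem A** (Del Moral and Gerber [DG, Theorem 3.4]). *Assume (H1) and (H2). There are $\rho,\bar\delta>0$, depending only on the map $\alpha$ and on $(\epsilon,c)$, such that:*

*(i) $\beta_{\kappa_{\iota,\rho}}(P)<1$ for every $\iota\in[1/2,1)$.*

*(ii) If $\kappa=\varphi_0$, then $\beta_{\varphi_\rho+\delta\phi}(P)<1$ for every $V$-semi-distance $\phi\le\varphi_V$ and every $\delta\in[0,\bar\delta]$. In particular, $\beta_{\varphi_\rho}(P)<1$.*

We prove the following explicit form.

**Theorem B.** *Assume (H1) and (H2). Fix $r\ge r_0$ with $(1-\epsilon)r>2c$, write $\alpha=\alpha(r)$, and let*
$$
0<\rho\le\frac{\alpha}{(1-\epsilon)r},\qquad
\theta=\frac{\rho\,\big((1-\epsilon)r-2c\big)}{1+\rho r}\in(0,1).
$$
*Then $D_d(\mu P,\nu P)\le L\,D_d(\mu,\nu)$ for all probability measures $\mu,\nu$, in each of these situations:*

*(a) $d=\kappa_{\iota,\rho}$ with $\iota\in[1/2,1)$, and $L=(1-\theta)^{1-\iota}$.*

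*(b) $\kappa=\varphi_0$, $d=\varphi_\rho+\delta\phi$ with $\delta\ge0$ and $\phi\le\varphi_V$ a $V$-semi-distance, and $L=(1+\delta/\rho)(1-\theta)$.*

Theorem A follows by taking
$$
r=r_0+\frac{2c}{1-\epsilon},\qquad \rho=\frac{\alpha(r)}{(1-\epsilon)r},\qquad\bar\delta=\rho\theta,
$$
since $\delta\le\bar\delta$ gives $L\le1-\theta^2$ in (b).

## 2. Previous proofs and what is new

**Total variation.** Hairer and Mattingly [HM] introduced the small parameter $\rho$ and proved contraction for $\varphi_\rho$ under a minorization condition. They treat the regions $\varpi\le r$ and $\varpi\ge r$ separately. Cañizo and Mischler [CM, §3] gave very short proofs at the level of signed measures. Their second proof replaces the two regions by a linear bound and obtains exponential decay from a $2\times2$ matrix. These arguments concern total variation norms and do not give (i).

**General costs.** The interpolated cost and the use of the Cauchy–Schwarz or Hölder inequality go back to Hairer, Mattingly and Scheutzow [HMS]; see also [DMPS, Theorem 20.4.5]. The shortest route to (i) that I know in the literature is to apply the lemmas of Qin and Hobert [QH, §3] to $\rho V$. It combines Hölder's inequality, a two-region estimate, and Zhang's theorem [Z] that optimal couplings for an l.s.c. cost can be selected measurably.

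**From Dirac masses to measures.** This is the technical step. It amounts to the known convexity of $D_d$ under general mixtures [V, Theorem 4.8]. To integrate good couplings of $P_x$ and $P_y$ over $(x,y)$, one must first choose them measurably. This is why [QH] uses [Z]. The recent treatment [T] obtains such selections from uniformization theorems of descriptive set theory. In [DG], a selection theorem is applied to Lipschitz approximations of the cost, and a compactness argument passes to the limit. One can also use Kantorovich duality for l.s.c. costs [V, Theorem 5.10].

**What is new.** The contribution is the proof, which simplifies both halves of the argument.

1. *Sampling replaces selection.* We draw a typical sequence of pairs $(x_i,y_i)$ first and choose the couplings afterwards. Only countably many choices are made, so no measurability question arises.
2. *One inequality serves every cost.* Inequality (2) below, which is the one naturally needed for (ii), also gives (i) with the same $\rho$. There are no separate near and far estimates and no normalization of $V$ or $c$.

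The first device adapts the proof of Jensen's inequality by the law of large numbers. Empirical approximation is also classical in optimal transport, for example in the proof of [V, Theorem 5.10]. I have not seen it used for this step. The proof of (2) is a pointwise form of the linearization in [CM].

## 3. The proof

Besides Hölder's inequality and the strong law of large numbers, we use two textbook facts about probability measures on a Polish space [B, Theorems 2.1, 5.1 and 5.2].

- **Portmanteau.** $\mu_n\to\mu$ weakly if and only if $\liminf\mu_n(G)\ge\mu(G)$ for every open $G$. In that case $\liminf\mu_n(f)\ge\mu(f)$ for every l.s.c. $f\ge0$, by Fatou's lemma applied to $\int_0^\infty\mu_n(f>t)\,dt$.
- **Prokhorov.** A weakly convergent sequence is tight, and a tight sequence has a weakly convergent subsequence.

### Step 1. It suffices to consider Dirac masses

**Lemma.** *Let $d:S^2\to[0,\infty)$ be l.s.c. and let $L>0$. If $D_d(P_x,P_y)\le L\,d(x,y)$ for all $x,y$, then $D_d(\mu P,\nu P)\le L\,D_d(\mu,\nu)$ for all $\mu,\nu$.*

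*Proof.* Let $\pi\in\Pi(\mu,\nu)$ with $\pi(d)<\infty$. If there is no such $\pi$, there is nothing to prove. Let $\mathcal U$ be a countable base of $S$ that is closed under finite unions. By the strong law, almost every i.i.d. sample $(x_i,y_i)_{i\ge1}$ from $\pi$ satisfies, for all $U\in\mathcal U$,
$$
\frac1n\sum_{i\le n}P_{x_i}(U)\to\mu P(U),\qquad
\frac1n\sum_{i\le n}P_{y_i}(U)\to\nu P(U),\qquad
\frac1n\sum_{i\le n}d(x_i,y_i)\to\pi(d).
$$
Fix one such sequence. For each $i$, choose $\gamma_i\in\Pi(P_{x_i},P_{y_i})$ with $\gamma_i(d)\le L\,d(x_i,y_i)+1/i$, and put $\Gamma_n=\frac1n\sum_{i\le n}\gamma_i$.

Every open set is an increasing union of members of $\mathcal U$. So, by the portmanteau theorem, the marginals of $\Gamma_n$ converge weakly to $\mu P$ and $\nu P$. The marginals are therefore tight, and hence so is $(\Gamma_n)$. A subsequential limit $\Gamma$ lies in $\Pi(\mu P,\nu P)$, and since $d$ is l.s.c.,
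$$
D_d(\mu P,\nu P)\le\Gamma(d)\le\limsup_n\Gamma_n(d)\le L\,\pi(d).
$$
Take the infimum over $\pi$. ∎

### Step 2. One inequality

For $x=y$ the diagonal coupling of $P_x$ with itself has zero cost. So fix $x\ne y$, and put
$$
s=V(x)+V(y),\qquad s'=PV(x)+PV(y),\qquad a=1-\alpha\,1_{s\le r}.
$$
By (H2) at level $\max(r,s)$ and by the definition of a coupling,
$$
D_\kappa(P_x,P_y)\le a\,\kappa(x,y),\qquad\qquad
\gamma(\varpi)=s'\quad\text{for every }\gamma\in\Pi(P_x,P_y).\tag{1}
$$
We claim that
$$
\boxed{\,a+\rho s'\le(1-\theta)(1+\rho s).\,}\tag{2}
$$
The number $m=1_{s\le r}+s/r$ satisfies $m\ge1$ and $rm\ge s$. Also $s'\le\epsilon s+2c$ by (H1), and $\alpha\ge\rho(1-\epsilon)r$. Hence
$$
\begin{aligned}
(1+\rho s)-(a+\rho s')
&\ge\alpha\,1_{s\le r}+\rho(1-\epsilon)s-2\rho c\\
&\ge\rho\big((1-\epsilon)r-2c\big)\,m
=\theta\,(1+\rho r)\,m\ \ge\ \theta\,(1+\rho s),
\end{aligned}
$$
which is (2).

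### Step 3. The costs

**(a)** For $\gamma\in\Pi(P_x,P_y)$, Hölder's inequality and (1) give $\gamma(\kappa_{\iota,\rho})\le\gamma(\kappa)^\iota(1+\rho s')^{1-\iota}$. Take the infimum over $\gamma$. Since $a\le1$ and $\iota\ge1/2$, we have $a^\iota\le a^{1-\iota}$ and $a(1+\rho s')\le a+\rho s'$. By (1) and (2),
$$
\begin{aligned}
D_{\kappa_{\iota,\rho}}(P_x,P_y)
&\le\kappa(x,y)^\iota\,a^\iota\,(1+\rho s')^{1-\iota}\\
&\le\kappa(x,y)^\iota\,(a+\rho s')^{1-\iota}
\ \le\ (1-\theta)^{1-\iota}\,\kappa_{\iota,\rho}(x,y).
\end{aligned}
$$

**(b)** Put $k=1+\delta/\rho$. Since $\rho\phi\le\varphi_\rho$, we have $\varphi_\rho\le d\le k\varphi_\rho\le k(\varphi_0+\rho\varpi)$. By (1) with $\kappa=\varphi_0$, and by (2),
$$
D_d(P_x,P_y)\le k\,(a+\rho s')\le k(1-\theta)\,\varphi_\rho(x,y)\le k(1-\theta)\,d(x,y).
$$

In both situations the Lemma applies. This proves Theorem B, and with it Theorem A. ∎

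## 4. The explicit constants of Del Moral and Gerber

The quantitative version [DG, Theorem 3.5] also follows. It assumes $c=1/2$ and $r>\max\{r_0,1/(1-\epsilon)\}$, and uses
$$
\rho=\frac{\alpha}{2(1+\epsilon)r},\qquad \Delta=\frac{1-\epsilon-1/r}{2+\epsilon}.
$$
This $\rho$ is admissible in Theorem B, and it gives
$$
\theta=\frac{\alpha\,(1-\epsilon-1/r)}{2+2\epsilon+\alpha}\ge\frac{\alpha\Delta}{2}.
$$
We obtain the three assertions of that theorem as follows.

- By (a), $\beta_{\kappa_{\iota,\rho}}(P)\le(1-\alpha\Delta/2)^{1-\iota}$. This implies the bound $(1-\alpha\min\{\Delta/2,\alpha\})^{1-\iota}$ of [DG], and improves it when $\alpha<\Delta/2$.
- If $\kappa=\varphi_0$, then (b) with $\delta=0$ gives $\beta:=\beta_{\varphi_\rho}(P)\le1-\alpha\Delta/2$, as in [DG].
- If moreover $\phi\le\rho(1-\beta)\varphi_V$, then $\varphi_\rho\le\varphi_\rho+\phi\le(2-\beta)\varphi_\rho$. By the definition of the coefficients, $\beta_{\varphi_\rho+\phi}(P)\le(2-\beta)\beta=1-(1-\beta)^2$. The assumption $V\ge1/2$ made in [DG] is not needed.

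## 5. Comparison

| | [DG] | Route through [QH] | This note |
|---|---|---|---|
| Parts obtained | (i) and (ii) | (i) | (i) and (ii) |
| Estimate for Dirac masses | Normalize $V$; two regions for each of two costs; Hölder; comparison lemma; undo the normalization | Two regions; Hölder | Inequality (2); Hölder |
| Passage to measures | Approximation of the cost; compactness; selection | Selection | Strong law; compactness |
| Transport theorems assumed | Existence of optimal couplings; measurable selection for continuous costs | Existence and measurable selection of optimal couplings for l.s.c. costs | None |

The compactness argument in Step 1 is the one normally used to prove that a single optimal coupling exists [V, Theorem 4.1]. The selection proofs therefore already rest on it, and need a selection theorem in addition. The duality route is also heavier. The proof of [V, Theorem 5.10] contains a sampling and compactness step like ours, together with cyclical monotonicity, the construction of potentials, and an approximation of the cost.
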